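\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[Undecidability of ballisticity]{No computable criterion characterizes ballisticity of random walks in elliptic random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides, from the law at a single site, whether a random walk in an i.i.d.\ elliptic environment is ballistic. This holds for nearest-neighbor walks in every dimension $d\ge 12$, and for a fixed finite set of steps in every dimension $d\ge2$. It holds among laws which satisfy Sznitman's condition $(T)$ and have a fixed negative moment, and whose jump probabilities are normalized monomials in three uniform variables. For nearest-neighbor walks the problem is $\Sigma^0_2$-complete, so that neither positive speed nor zero speed can always be certified by a finite computation. The proof constructs environments whose most efficient traps are forced to simulate a Turing machine.
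\end{abstract}

\maketitle

\section{Introduction}

A long-standing goal in the study of random walks in i.i.d.\ environments on $\Z^d$, $d\ge2$, is to recognize from the law at one site that the walk has non-zero velocity. Under uniform ellipticity this is now possible in principle: every ballistic law passes a test in some finite box. Without uniform ellipticity, small groups of sites may hold the walk for a time of infinite mean. Increasingly general conditions excluding such traps were found in \cite{CR14,BRS16,FK16,RR21}, and it is natural to hope that this line of work ends with a checkable condition which is necessary and sufficient.

Our first result shows that there is no such condition. Ballisticity is undecidable for power-law environments described by finitely many rational numbers. Moreover, every computable sufficient condition for ballisticity misses some of these environments, and so does every computable sufficient condition for zero speed.

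Our second result concerns the size of traps. The existence of a box with infinite mean exit time is undecidable as well, and the size of the smallest such box has no computable bound.

\subsection{Ballisticity criteria and local traps}
Let $U\subset\Z^d\setminus\{0\}$ be a finite symmetric set of steps. The nearest-neighbor model is the case $U=\{\pm e_1,\dots,\pm e_d\}$. Under $\P$, let $(\omega(x,\cdot))_{x\in\Z^d}$ be i.i.d.\ probability vectors on $U$. We write $P_{x,\omega}$ for the law of the Markov chain $(X_n)$ which starts at $x$ and jumps from $y$ to $y+e$ with probability $\omega(y,e)$, and $P_x=\E P_{x,\omega}$ for the annealed law. The exit time of a set $A$ is $T_A$, and $B_R=[-R,R]^d\cap\Z^d$.

The environment is \emph{elliptic} if all the $\omega(0,e)$ are a.s.\ positive, and \emph{uniformly elliptic} if they are bounded away from zero. Condition $(E)_0$ asks that each of them has a finite negative moment. The walk is \emph{ballistic} if $\liminf X_n\cdot l/n>0$ a.s.\ for some direction $l$. Condition $(T)$ holds in direction $l$ if, for all $l'$ near $l$, the $P_0$-probability of leaving $\{|x\cdot l'|\le L\}$ on the negative side decays exponentially in $L$.

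For uniformly elliptic nearest-neighbor walks, $(T)$ implies ballisticity and is equivalent to a criterion involving one finite box \cite{Sz02,BDR14,GR20}. Recently it was shown that directional transience implies ballisticity \cite{OAI26a} and condition $(T)$ \cite[Corollary 5]{RRSW26}. The finite-box criteria therefore detect all ballistic laws in that setting.

For elliptic walks, $(T)$ has to be combined with a condition on traps. Finite traps in Dirichlet environments were analyzed by Tournier \cite{To09}, and general moment conditions were given in \cite{CR14,BRS16}. Fribergh and Kious \cite{FK16} conjectured that the right condition is integrability of the exit time from a unit hypercube. The work closest to ours is that of Ram\'\i rez and Ribeiro \cite{RR21}. They give a computable sufficient condition in the plane. Under $(E)_0$ and the polynomial form of $(T)$, they also prove in all dimensions that the walk is ballistic if $E_0T_{B_R}^{1+c}<\infty$ for some $c>0$ and some $R$ which is large in terms of $c$ and the exponents in $(E)_0$, and that it has zero speed if $E_0T_{B_R}=\infty$ for some $R$.

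\subsection{Main results}
To ask an algorithmic question we need laws with a finite description. We use mixtures of power laws, in the spirit of the example in \cite[Section 2]{RR21}.

\begin{definition}
A \emph{monomial law} is given by a finite rational probability vector $(p_j)$ and, for each $j$ and each $e\in U$, a monomial $m_{j,e}$ in three variables with a positive rational coefficient and nonnegative rational exponents. To sample from it, choose $j$ with probability $p_j$, take $\xi$ uniform in $(0,1)^3$, and set
$$
\omega(0,e)=\frac{m_{j,e}(\xi)}{\sum_{e'\in U}m_{j,e'}(\xi)}.
$$
\end{definition}

Throughout the article, $U$ is one of the following sets:
\begin{enumerate}[label=(U\arabic*)]
\item the nearest-neighbor steps of $\Z^d$, with $d\ge12$;
\item the nearest-neighbor steps of $\Z^d$ together with $\pm10^{5k}e_2$, $1\le k\le10$, with $d\ge2$.
\end{enumerate}

\begin{theorem}\label{thm:main}
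There is an algorithm which assigns to every Turing machine $M$ a monomial law with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Condition $(T)$ holds in direction $e_1$, and $\E\,\omega(0,e)^{-1/2000}<\infty$ for all $e\in U$. Also, $E_xT_B<\infty$ for every finite set $B$ and every $x$.
\item If $M$ halts on finitely many inputs, the walk is ballistic in direction $e_1$.
\item If $M$ halts on infinitely many inputs, then $X_n/n\to0$, $P_0$-a.s.
\end{enumerate}
\end{theorem}

A property is $\Sigma_2^0$ if it can be written as $\exists k\,\forall n$ followed by a decidable statement. Halting on finitely many inputs is complete for this class \cite{So87}, and so cannot be decided even with an oracle for the halting problem. By a \emph{computable sufficient condition} for a property we mean an algorithm which receives a monomial law, may run forever, and halts only on laws having the property. It may, for instance, try a finite-box test on larger and larger boxes.

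\begin{corollary}\label{cor}
Every computable sufficient condition for ballisticity fails on some ballistic monomial law satisfying $(E)_0$ and $(T)$. The same is true with zero speed in place of ballisticity. In case {\rm(U1)}, the set of ballistic monomial laws is $\Sigma^0_2$-complete.
\end{corollary}

In Theorem \ref{thm:main}(c) the slowdown is the joint effect of traps of all sizes. By part (a), these laws also disprove the hypercube conjecture for $d\ge12$. In our second result the slowdown comes from one finite trap.

\begin{theorem}\label{thm:box}
There is an algorithm which assigns to every Turing machine $M$, run on the blank tape, a monomial law satisfying $(T)$ and $\E\,\omega(0,e)^{-1/2000}<\infty$ for all $e\in U$, such that:
\begin{enumerate}[label=(\alph*)]
\item if $M$ does not halt within $|B_R|$ steps, then $E_0T_{B_R}<\infty$;
\item if $M$ never halts, the walk is ballistic;
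\item if $M$ halts, then $E_0T_{B_R}=\infty$ for some $R$, and the walk has zero speed.
\end{enumerate}
\end{theorem}

The volume of the smallest trapping box is thus at least the running time of $M$, which no computable function of the law can bound.

These results have two limitations. We do not treat nearest-neighbor walks with $2\le d\le11$. Also, our ballistic laws lie at the critical tail exponent, in the gap between the two general results of \cite{RR21}; see Section \ref{sec:sharp}. The theorems say that this gap cannot be closed by a computable condition.

Undecidability was proved by Gamarnik \cite{Ga02} for positive recurrence of walks in an orthant, where the walk itself performs a computation. In an i.i.d.\ environment every local pattern occurs, and no rule can be imposed between neighboring sites. Here the computation is selected by the variational problem which balances the depth of a trap against its probability. We borrow the encoding of Turing machines by piecewise affine maps from Moore \cite{Mo90} and Koiran, Cosnard and Garzon \cite{KCG94}. The use of flows to bound the probability of a trap follows \cite{BRS16,RR21}.

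Section \ref{sec:construction} constructs the environments. Theorems \ref{thm:main} and \ref{thm:box} are proved in Section \ref{sec:proof}. Section \ref{sec:sharp} contains the proof of Corollary \ref{cor} and a comparison with earlier conditions.

\section{Local traps and computation}\label{sec:construction}

We begin with the idea. Suppose that $\omega(x,e)$ is of order $e^{-t_e(x)}$. The time needed to leave a trap is roughly $e^S$, where the \emph{depth} $S$ is the least sum of exponents along an exit path from its deepest site. Each site will have a \emph{cost}, and a trap will have probability roughly $e^{-\text{total cost}/\kappa}$ for a constant $\kappa$. We arrange that the total cost is always at least $\kappa S$, and that near equality forces the trap to be a tube whose layers display the successive configurations of a machine. A tube with $n$ layers misses equality by about $\sigma_nS$, where $\sigma_n$ decays at a rate controlled by the machine. Its contribution to the mean exit time is then $1/\sigma_n$, up to factors exponential in $n$.

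We fix
$$
N=2^9,\qquad \eta=10^{-9},\qquad \varepsilon=\eta/4,\qquad \kappa=2N+16\eta,
$$
and write $|\cdot|$ for the supremum norm.

\subsection{Machines as piecewise linear maps}
Consider a Turing machine with tape alphabet $\{0,1\}$ and states $0,\dots,J-1$, started on the all-zero tape. We assume that its transition function is defined everywhere, so that it never stops. Some of its states are declared \emph{marked}.

Suppose that the state is $q$, the symbols from the head rightwards are $\alpha_1,\alpha_2,\dots$, and those to the left of the head are $\beta_1,\beta_2,\dots$. Encode this configuration by
$$
z=\Big(\frac{2q+x}{2J},\,y\Big)\in[0,1]^2,\qquad x=\sum_{i\ge1}2\alpha_i3^{-i},\quad y=\sum_{i\ge1}2\beta_i3^{-i}.
$$
Each value of $(q,\alpha_1,\beta_1)$ determines a rectangle, given by $3x-2\alpha_1\in[0,1]$ and $3y-2\beta_1\in[0,1]$. These $4J$ rectangles are at mutual distance at least $1/(6J)$. Writing the symbol $\gamma$ and moving right, respectively left, changes $(x,y)$ into
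$$
\Big(3x-2\alpha_1,\ \frac{2\gamma+y}3\Big),\qquad\text{respectively}\qquad
\Big(\frac{2\beta_1+x}{3}+\frac{2(\gamma-\alpha_1)}9,\ 3y-2\beta_1\Big).
$$
Hence one step of the machine is a map $F$ from the union of the rectangles to $[0,1]^2$. On each rectangle $F$ is affine, has rational coefficients and is $3$-Lipschitz.

Let $r=\eta/(24J)$, and let $r'\in(0,r]$ be a rational number to be chosen later. Put $r_q=r'$ if $q$ is marked and $r_q=r$ otherwise. For $\sigma\ge0$ and $z$ in a rectangle of the state $q$, consider $u=(u_0,u_1,u_2,u_3)=\sigma(0,1,z)$ and define
$$
\Phi(u)=r_q\,\sigma\,(0,1,F(z)).
$$
Cutting each rectangle into two triangles, we write the domain of $\Phi$ as a union of $8J$ cones with three rational generators each. On each cone $\Phi$ is linear. A cone is \emph{marked} if its state is.

If $u=\sigma(0,1,z)$ and $u'=\sigma'(0,1,z')$, then $\sigma|z-z'|\le2|u-u'|$. Therefore
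\begin{equation}\label{eq:sep}
\max(u_1,u_1')\le12J\,|u-u'|\qquad\text{if $z,z'$ are in different rectangles.}
\end{equation}
In that case $|\Phi(u)-\Phi(u')|\le12Jr|u-u'|$, while over a single rectangle $|\Phi(u)-\Phi(u')|\le7r|u-u'|$. So, on the whole domain,
\begin{equation}\label{eq:contr}
|\Phi(u)-\Phi(u')|\le\tfrac12|u-u'|.
\end{equation}

Let $u^1=r(0,1,z^1)$, where $z^1$ encodes the initial configuration, and let $u^{n+1}=\Phi(u^n)$. If $q_1,q_2,\dots$ are the successive states, we set
\begin{equation}\label{eq:sigma}
\sigma_0=1,\qquad \sigma_n=u^n_1=r\prod_{k=1}^{n-1}r_{q_k}\quad(n\ge1).
\end{equation}

\subsection{The tube}
Let $\LL=\{x\in\Z^d:x\cdot e_1=0\}$. The steps $\pm e_1$ are called \emph{vertical}; all other steps lie in $\LL$. There are steps $a_0,a_1,b_1,\dots,b_9\in U\cap\LL$ such that, for integers with $|i-j|\le10^4$ and $|n_k|\le10^4$,
\begin{equation}\label{eq:free}
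ia_0+ja_1+\sum_kn_kb_k=0\quad\Longrightarrow\quad i=j=n_1=\dots=n_9=0.
\end{equation}
In case (U1) take $e_2,\dots,e_{12}$. In case (U2) take $b_k=10^{5(k-1)}e_2$, $a_0=10^{45}e_2$ and $a_1=10^{50}e_2$.

Let $Q=\{\sum_kn_kb_k:n_k\in\{0,1\}\}$, a cube with $N$ vertices. The \emph{inward steps} of $v\in Q$ are the nine steps $\pm b_k$ which lead from $v$ to another vertex of $Q$. They determine $v$.

Rename $b_1,\dots,b_9$ as $f_0,\dots,f_3,g_0,\dots,g_3,b$. For $0\le i,j\le3$, the eight sets
$$
\{f_i,\ f_i+b\}\cup\{f_i+g_k+b:0\le k\le3\},\qquad \{g_j,\ g_j+b\}\cup\{f_k+g_j:0\le k\le3\}
$$
are disjoint and connected in the cube. Adding the other vertices one at a time, we enlarge them to a partition of $Q$ into connected \emph{blocks} $Q^0_i$ and $Q^1_j$, respectively. The superscript is the \emph{parity} of the block. The \emph{hubs} are $h^0_i=f_i$ and $h^1_j=g_j+b$. Each hub has an inward step into each of the four blocks of the other parity: the step $g_j$ leads from $h_i^0$ into $Q_j^1$, and $f_i$ leads from $h_j^1$ into $Q_i^0$. We call these four steps the \emph{probes} of the hub. Parities, and the index of $a_0,a_1$, are read modulo $2$. Set
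$$
w_\pi(v)=\begin{cases}1+4\eta&\text{if $v$ is a hub of parity $\pi$,}\\1&\text{otherwise.}\end{cases}
$$

Let $x_0=0$ and $x_{n+1}=x_n+a_n$. For $n\ge0$ and $v\in Q$ we write $(n,v)$ for the site $x_n+v$. By \eqref{eq:free} these sites are distinct. They form the \emph{tube}, and $x_n+Q$ is its $n$-th \emph{layer}. The \emph{ideal profile} $\phi^*$ is $0$ outside the tube and $1$ on layer $0$, and for $n\ge1$ it is
\begin{equation}\label{eq:profile}
\phi^*(n,v)=\begin{cases}\sigma_n+\varepsilon u^n_j&\text{if }v\in Q^n_j,\\(1+\varepsilon)\sigma_n&\text{if $v$ is in a block of parity }n+1.\end{cases}
\end{equation}
In layer $n$, the blocks of parity $n$ store $u^n$. The hubs of the other parity will read it and write $u^{n+1}$ in the next layer.

\subsection{The environment}
We now list finitely many \emph{types} of site. Each type has a \emph{class}, which is either $(\mathrm{seed},v)$ or $(\pi,v)$, with $v\in Q$ and $\pi\in\{0,1\}$. It has a \emph{parameter} $\lambda$ ranging in a cone, and nonnegative \emph{exponents} $(t_e)_{e\in U}$ which are linear in $\lambda$. Some of its steps carry a \emph{weight}. Its inward steps are those of $v$.

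\begin{itemize}
\item \emph{Seeds.} There is one type in each class $(\mathrm{seed},v)$, with parameter $s\ge0$. The inward steps have exponent $0$. The \emph{forward} step $a_0$ has exponent $s(1-\phi^*(1,v))$. All other steps have exponent $s$. The forward step has weight $w_0(v)$, and $e_1$ has weight $1$.

\item \emph{Plain types.} If $v$ is not a hub of parity $\pi+1$, there is one type in the class $(\pi,v)$, with parameter $\delta\ge0$. The \emph{forward} step $a_\pi$ has exponent $\delta$ and weight $w_\pi(v)$. The \emph{backward} step $-a_{\pi+1}$ has exponent $0$. An inward step has exponent $0$ if it stays in the block of $v$, and $\eta\delta$ otherwise. All other steps have exponent $(1+\eta)\delta$.

\item \emph{Readers.} If $v=h_i^{\pi+1}$, the class $(\pi,v)$ contains one type for each of the $8J$ cones, with parameter $u$ in that cone. The probe into $Q_j^\pi$ has exponent $\varepsilon(u_1-u_j)$ and weight $\eta$. The remaining steps are as for a plain type, with
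\begin{equation}\label{eq:delta}
\delta=(1+\varepsilon)u_1-\Phi(u)_1-\varepsilon\,\Phi(u)_i .
\end{equation}
\end{itemize}

Let $\theta\in[0,\eta\varepsilon]$ be rational; it will be $0$ in Theorem \ref{thm:main}. The \emph{cost} $c$ is the sum of weight times exponent over the weighted steps. For a reader with a marked cone we subtract from this a \emph{discount} $\theta u_1$.

For a reader, $\delta\ge u_1/2=|u|/2$, and the probe into $Q_0^\pi$ pays for the discount, so that $c\ge\delta$. It follows that for all types
\begin{equation}\label{eq:basic}
\tfrac12|\lambda|\le c\le3|\lambda|,\qquad t_e\le(1+\eta)c\ \text{ for all }e,\qquad t_e\le\eta c\ \text{ for inward }e,
\end{equation}
while for seeds
\begin{equation}\label{eq:seed}
c\ge(2-\eta)\,t_{e_1}.
\end{equation}

Let $p\in(0,1/2]$ be rational. A site is \emph{ordinary} with probability $1-p$, and then all its exponents are $0$. Otherwise it is \emph{special}: its type is chosen uniformly, and its parameter has density proportional to $e^{-c/\kappa}$ on the cone. In both cases
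\begin{equation}\label{eq:omega}
\omega(x,e)=\frac{\gamma_e\exp(-t_e(x))}{\sum_{e'}\gamma_{e'}\exp(-t_{e'}(x))},\qquad\text{where $\gamma_{e_1}=2$ and $\gamma_e=1$ for $e\ne e_1$.}
\end{equation}
Every site has an exponent equal to zero, so
\begin{equation}\label{eq:omegabounds}
(|U|+1)^{-1}\exp(-t_e(x))\le\omega(x,e)\le2\exp(-t_e(x)).
\end{equation}

Scale the one or three generators of each cone to have cost $\kappa$. The coordinates of $\lambda$ in this basis are independent standard exponential variables, which we may write as $-\log\xi_i$. Thus \eqref{eq:omega} is a monomial law, computable from the machine and from $p,r',\theta$. Since $(1+\eta)\kappa<2000$, \eqref{eq:basic} and \eqref{eq:omegabounds} give $\E\,\omega(0,e)^{-1/2000}<\infty$.

The \emph{correct class} of the site $(n,v)$ is $(\mathrm{seed},v)$ for $n=0$ and $(n\bmod2,v)$ for $n\ge1$. In the \emph{ideal tube} all classes are correct and the parameters $\lambda^*$ are as follows. Seeds have $s=1$. The plain site $(n,v)$ has $\delta=\phi^*(n,v)-\phi^*(n+1,v)$. The readers of layer $n$ have parameter $u^n$, in a cone containing it. Let $t^*$ denote the resulting exponents.

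\begin{lemma}\label{lem:ideal}
For every $x$ in the tube and $e\in U$ we have $\phi^*(x)-\phi^*(x+e)\le t_e^*(x)$, with equality if $e$ is weighted.
\end{lemma}

\begin{proof}
The equalities follow from \eqref{eq:profile} and \eqref{eq:delta}, and the inequalities are immediate in layer $0$. In layer $n\ge1$ the profile lies in $[\sigma_n,(1+\varepsilon)\sigma_n]$, so every site there has $\delta\ge(1-\eta/2)\sigma_n$. The profile is constant on blocks and increases along backward steps. Between blocks it changes by at most $\varepsilon\sigma_n\le\eta\delta$. For the other steps, $\phi^*(x)\le(1+\varepsilon)\sigma_n\le(1+\eta)\delta$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:box}}\label{sec:proof}

We first reduce both theorems to estimates on exit times from finite sets of special sites. We then prove that every nearly optimal trap is close to a piece of the ideal tube, and deduce the estimates.

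\subsection{Reduction to finite sets}
For finite $A\subset\LL$ let
$$
\Theta(A)=\E\Big[\max_{x\in A}E_{x,\omega}T_A\ \Big|\ \text{all sites of $A$ are special}\Big].
$$
Connectedness refers to the non-vertical steps.

\begin{lemma}\label{lem:reduction}
The environment \eqref{eq:omega} has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Condition $(T)$ holds in direction $e_1$.
\item If $E_0T_\LL=\infty$, then $X_n/n\to0$ a.s.
\item If $\sum_Ap^{|A|}\Theta(A)<\infty$, the sum being over finite connected $A\subset\LL$ containing $0$, then the walk is ballistic in direction $e_1$.
\item If $B$ is finite and $\Theta(A)<\infty$ whenever $|A|\le|B|$, then $E_xT_B<\infty$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $c$ and $C$ are positive constants, and a \emph{level} is a hyperplane $ke_1+\LL$. Since $\omega(x,e_1)=2\omega(x,-e_1)$ everywhere, the signs of the successive vertical steps can be read from an i.i.d.\ sequence which is independent of $\omega$ and takes the value $+$ with probability $2/3$. In particular, each time the walk makes a vertical step, it has quenched probability $1/3$ of moving up and never returning to the level it left.

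(i) Let $\mathcal R_n$ be the number of sites visited by time $n$, so that $|X_n|\le C\mathcal R_n$. A site visited for the first time is ordinary with conditional probability at least $1/2$. Hence the number of vertical steps made before the discovery of the $k$-th site dominates a binomial variable with parameters $k-1$ and $c$. Exponential bounds for this variable and for the partial sums of the signs give
\begin{equation}\label{eq:cone}
P_0\big(\exists n:\ \mathcal R_n\ge k,\ X_n\cdot e_1<c|X_n|\big)\le Ce^{-ck}.
\end{equation}
This implies $(T)$.

(ii) Let $\tau_1<\tau_2<\cdots$ be the positive times at which the walk reaches a new highest level and never afterwards goes below it. Let $\mathcal N$ be the event that it never goes below $\LL$. We use the renewal structure of \cite{SZ99}: the pieces of path between consecutive $\tau_k$ are i.i.d., with the law of the path up to $\tau_1$ under $P_0(\cdot\mid\mathcal N)$. This rests only on the pieces occupying disjoint sets of levels, and so holds in case (U2) too. The height $X_{\tau_1}\cdot e_1$ is a regeneration height of the biased walk formed by the signs, and has finite mean. Consequently
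$$
\frac{X_n\cdot e_1}{n}\longrightarrow v_1=\frac{E_0[X_{\tau_1}\cdot e_1\mid\mathcal N]}{E_0[\tau_1\mid\mathcal N]}\qquad\text{a.s.}
$$
The event $\mathcal N$ depends only on the signs, which are independent of $T_\LL$. As $\tau_1\ge T_\LL$, the hypothesis gives $v_1=0$, and \eqref{eq:cone} then gives $X_n/n\to0$.

(iii) From an ordinary site the walk leaves the current level forever, at the next step, with quenched probability at least $c$. So the quenched mean number of visits to such a site is at most $C$ times the probability of hitting it.

Let $A$ be a connected component of special sites. It is a.s.\ finite, by the hypothesis and because $\Theta\ge1$. The walk leaves $A$ either vertically or to an ordinary site, and in both cases it has probability at least $c$ of never coming back. So the quenched mean time spent in $A$ is at most
\begin{equation}\label{eq:cluster}
C\,P_{0,\omega}(\text{hit }A)\,\max_{x\in A}E_{x,\omega}T_A .
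\end{equation}
For a fixed set $A$, the hitting probability does not depend on the sites in $A$. Summing over all possible components, the annealed mean time spent in level $k$ is at most
$$
C\Big(1+\sum_{A\ni0}p^{|A|}\Theta(A)\Big)\sum_{z\cdot e_1=k}P_0(\text{hit }z).
$$
At each new site of that level the walk has conditional annealed probability at least $c$ of leaving the level forever. The last sum is therefore at most $CP_0(\text{hit level }k)=C\min(1,2^k)$. It follows that the hitting time of level $n$ has mean $O(n)$. By Fatou's lemma, $v_1>0$.

(iv) Use the same bounds for the walk stopped at $T_B$, with $A$ running over the components of the set of special sites of $B$. Only finitely many sets $A$ can occur.
\end{proof}

\subsection{The cost of a trap}
This subsection is deterministic. Let $A\subset\LL$ be finite and nonempty, and give each of its sites a type and a parameter. For $x\in A$ let $\phi(x)$ be the least sum of exponents along a path from $x$ to the complement of $A$. Put $\phi=0$ outside $A$. Then
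\begin{equation}\label{eq:lip}
\phi(x)-\phi(x+e)\le t_e(x),\qquad \phi(x)\le t_{e_1}(x)\le(1+\eta)c(x)\qquad(x\in A,\ e\in U).
\end{equation}
Define the \emph{depth} and the \emph{defect} by
$$
S=\max\phi,\qquad \Delta=\sum_{x\in A}c(x)-\kappa S.
$$
Call $(o,n)$, with $o\in A$ and $n\ge0$, \emph{admissible} if the layers $0,\dots,n-1$, translated by $o$, lie in $A$ and have the correct classes. In that case let $\lambda^{o,n}(x)=\lambda^*(x-o)$ on these layers and $\lambda^{o,n}(x)=0$ on the rest of $A$. Note that $n\le|A|$.

\begin{proposition}\label{prop:rigid}
There is an absolute constant $C_0$ with the following property. Suppose either that $\theta=0$, or that $\theta\le1/(C_0J)$ and none of $q_1,\dots,q_{|A|}$ is marked. Then for some admissible $(o,n)$,
\begin{equation}\label{eq:rigid}
S\sigma_n+\sum_{x\in A}|\lambda(x)-S\lambda^{o,n}(x)|\le C_0\Delta .
\end{equation}
\end{proposition}

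If $\Delta\ge S/4$, then $\sum c(x)\le(1+4\kappa)\Delta$, and \eqref{eq:rigid} holds with $n=0$ by \eqref{eq:basic}. Everything is homogeneous in the parameters, so for the rest of the proof we assume that
$$
S=1,\qquad\Delta<1/4 .
$$
The constants in $O(\cdot)$ below depend only on the fixed numbers $N$ and $\eta$. In particular they do not depend on $r'$.

\subsubsection{Finding the first layer}

\begin{lemma}\label{lem:seed}
A translate of layer $0$ lies in $A$, has the correct classes, and has $\phi=1$.
\end{lemma}

\begin{proof}
The total cost is less than $2N+1$. So every inward exponent is at most $3N\eta$, and the set $V=\{\phi\ge1/2\}$ has at most $5N$ sites.

Start with a site $y$ such that $\phi(y)=1$. For $k=1,\dots,9$ in turn, keep all sites found so far and add, for each of them, the endpoint of its inward step $\pm b_k$. This gives $N$ sites $y+\sum_kn_kb_k$, indexed by a set $\mathcal S\subset\{-1,0,1\}^9$ with $N$ elements. By \eqref{eq:lip}, all have $\phi\ge1-27N\eta$.

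From each of these sites follow backward steps until a seed is reached. Along these steps $\phi$ does not decrease, so by \eqref{eq:free} a seed is reached within $5N$ steps. By \eqref{eq:free} again, the $N$ seeds so obtained are distinct. By \eqref{eq:seed} they cost at least
$$
N(2-\eta)(1-27N\eta)>2N-\tfrac1{50}.
$$
All other sites together cost less than $1/3$, so none of them is in $V$. Hence $V$ consists of exactly $N$ seeds, and it coincides with the set indexed by $\mathcal S$.

The inward steps of a seed have exponent $0$, so they lead from $V$ to $V$. Thus every point of $\mathcal S$ has a neighbor in $\mathcal S$ along every coordinate axis. A nonempty finite subset of $\Z^m$ with this property has at least $2^m$ points, with equality only for a unit cube. Indeed, it has at least two nonempty slices in the last coordinate, each with the property in $\Z^{m-1}$, and if there are exactly two they must be adjacent copies of each other; now use induction. So $V$ is a translate of $Q$. The classes are correct because inward steps stay in $V$, and $\phi=1$ on $V$ because these steps have exponent $0$.
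\end{proof}

Translate $A$ so that this cube is $Q$. Let $n\ge1$ be the first layer containing a site which is outside $A$ or has an incorrect class. We will prove \eqref{eq:rigid} for $(0,n)$. Let $A'$ be the part of $A$ outside the layers $0,\dots,n-1$, and let $\Gamma$ be its total cost.

\subsubsection{A flow identity}
The \emph{slack} of a step $e$ at $x$ is $t_e(x)-\phi(x)+\phi(x+e)\ge0$. For $\ell<n$ let $\cE_\ell$ be the sum of weight times slack over the weighted steps of the sites of layer $\ell$. Put $\cE=\sum_{\ell<n}\cE_\ell$, and let $\Lambda$ be the sum of the discounts in these layers. Set
$$
W_0=\kappa,\qquad W_\ell=\sum_{v\in Q}w_{\ell-1}(v)\,\phi(\ell,v)\quad(1\le\ell\le n).
$$
For $1\le\ell<n$, the function $\phi$ is constant on each block of layer $\ell$, because steps within a block have exponent $0$. When $\ell$ is understood, we write $H_j$ for its value on $Q_j^\ell$ and $H'_i$ for its value on $Q_i^{\ell+1}$.

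\begin{lemma}\label{lem:flow}
The layers $0,\dots,n-1$ have total cost $\kappa-W_n+\cE-\Lambda$. Hence
$$
\Delta=\cE-\Lambda+\Gamma-W_n .
$$
\end{lemma}

\begin{proof}
It suffices to show that the weighted sum of the differences $\phi(x)-\phi(x+e)$ over layer $\ell$ is $W_\ell-W_{\ell+1}$. For $\ell=0$ it is $N+\sum_vw_0(v)-W_1=\kappa-W_1$. For $\ell\ge1$, the forward steps and the sixteen probes give
$$
\sum_v\phi(\ell,v)+4\eta\sum_jH_j-W_{\ell+1}+\eta\sum_{i,j}(H_i'-H_j)
=\sum_v\phi(\ell,v)+4\eta\sum_iH_i'-W_{\ell+1},
$$
which is $W_\ell-W_{\ell+1}$.
\end{proof}

The next lemma says that nothing is gained by leaving the pattern of the tube.

\begin{lemma}\label{lem:end}
We have $\Gamma-W_n\ge\Gamma/(10N)$.
\end{lemma}

\begin{proof}
Suppose not. Then $W_n>0$, so $\Gamma>0$ by \eqref{eq:lip}, and
\begin{equation}\label{eq:layersum}
\sum_v\phi(n,v)\ge\frac{W_n}{1+4\eta}\ge\Big(1-\frac1{9N}\Big)\Gamma .
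\end{equation}
For $x\in A'$ the numbers $(1+\eta)c(x)-\phi(x)\mathbf 1\{x\in x_n+Q\}$ are nonnegative by \eqref{eq:lip}, and their sum is at most $\Gamma/(8N)$. Therefore $\phi\le\Gamma/(8N)$ at every site outside the layers $0,\dots,n$. By \eqref{eq:seed}, the same bound holds at any seed in layer $n$.

Consider a site $(n,v)$ with $\phi\ge\Gamma/(2N)$. It is in $A'$ and is not a seed. Its backward exponent is $0$ and its inward exponents are at most $\eta\Gamma$. So all these steps lead to sites with $\phi>\Gamma/(8N)$, which belong to the tube. By \eqref{eq:free}, the backward step must be $-a_{n-1}$ and the inward steps must be those of $v$. That is, the class of $(n,v)$ is correct.

By \eqref{eq:layersum}, some site of layer $n$ has $\phi\ge0.99\,\Gamma/N$. Every other site of the layer is within nine steps of it in the cube. Apply the previous paragraph along these steps, losing at most $\eta\Gamma$ each time. We find that the whole layer is in $A$ and has the correct classes, contrary to the choice of $n$.
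\end{proof}

\subsubsection{The layers follow the machine}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Each weighted step in layer $\ell<n$ has slack $O(\cE_\ell)$. For the seeds this gives
\begin{equation}\label{eq:start}
s=1+O(\cE_0),\qquad \phi(1,v)=\phi^*(1,v)+O(\cE_0).
\end{equation}
Let $1\le\ell<n$, and let $u$ be the parameter of the reader at $(\ell,h_i^{\ell+1})$. Its probes give $H'_i-H_j=\varepsilon(u_1-u_j)+O(\cE_\ell)$. Since $u_0=0$,
\begin{equation}\label{eq:read}
H_j=H_0+\varepsilon u_j+O(\cE_\ell),\qquad H_i'=H_0+\varepsilon u_1+O(\cE_\ell).
\end{equation}
In particular, the four readers of the layer have the same parameter up to $O(\cE_\ell)$. Let $\hat u^\ell$ be the parameter of one of them. By \eqref{eq:delta}, \eqref{eq:read} and \eqref{eq:contr}, their forward steps give
\begin{equation}\label{eq:write}
\phi(\ell+1,h_i^{\ell+1})=H_0-\hat u_1^\ell+\Phi(\hat u^\ell)_1+\varepsilon\,\Phi(\hat u^\ell)_i+O(\cE_\ell).
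\end{equation}
If $\ell+1<n$, the left side is the value $H_i$ of layer $\ell+1$. Comparing with \eqref{eq:read} in that layer, we get
$$
\hat u^{\ell+1}=\Phi(\hat u^\ell)+O(\cE_\ell+\cE_{\ell+1}).
$$
In the same way \eqref{eq:start} gives $\hat u^1=u^1+O(\cE_0+\cE_1)$. Put $D_\ell=|\hat u^\ell-u^\ell|+\cE_\ell$. By \eqref{eq:contr}, $D_{\ell+1}\le D_\ell/2+O(\cE_\ell+\cE_{\ell+1})$, and therefore
\begin{equation}\label{eq:track}
\sum_{1\le\ell<n}D_\ell=O(\cE).
\end{equation}

If $\theta=0$ then $\Lambda=0$. Otherwise $q_\ell$ is unmarked, so by \eqref{eq:sep} a reader of layer $\ell$ with a marked cone has discount $O(\theta JD_\ell)$. By \eqref{eq:track}, $\Lambda\le\cE/2$ if $C_0$ is large enough. In both cases Lemmas \ref{lem:flow} and \ref{lem:end} yield
\begin{equation}\label{eq:gap}
\Delta\ge\frac{\cE}{2}+\frac{\Gamma}{10N}.
\end{equation}

Let $\psi=\phi-\phi^*$, and $\psi_\ell=\psi(\ell,h_0^\ell)=\phi(\ell,h_0^\ell)-\sigma_\ell$ for $1\le\ell\le n$. For $1\le\ell<n$, \eqref{eq:read} and \eqref{eq:write} show that
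\begin{equation}\label{eq:psi}
\psi(\ell,v)=\psi_\ell+O(D_\ell)\ \text{ for all }v,\qquad \psi_{\ell+1}=\psi_\ell+O(D_\ell).
\end{equation}
Also $\psi_1=O(\cE_0)$, so $\psi_\ell=O(\Delta)$ for all $\ell\le n$. On layer $n$ we have $\phi\le2\Gamma=O(\Delta)$. It follows that $\sigma_n=O(\Delta)$, and then that $\psi=O(\Delta)$ on all of layer $n$.

It remains to bound the sum in \eqref{eq:rigid}. The seeds of layer $0$ contribute $O(\Delta)$ by \eqref{eq:start}, and so do the readers of the layers $1,\dots,n-1$ by \eqref{eq:track}. The set $A'$ contributes at most $2\Gamma$. At a plain site $(\ell,v)$ with $1\le\ell<n$, the forward step gives
$$
\lambda-\lambda^*=\psi(\ell,v)-\psi(\ell+1,v)+O(\cE_\ell).
$$
By \eqref{eq:psi} this is $O(D_\ell+D_{\ell+1})$ if $\ell<n-1$, and it is $O(\Delta)$ if $\ell=n-1$. Summing and using \eqref{eq:track} and \eqref{eq:gap} completes the proof.
\end{proof}

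\subsection{Exit time estimates}
Let $G_A(x,x)$ be the quenched mean number of visits to $x$ before $T_A$, starting from $x$.

\begin{lemma}\label{lem:upper}
There is an integer $C_1$, depending only on $U$, such that under the hypothesis of Proposition \ref{prop:rigid} and with $m=|A|$,
$$
\Theta(A)\le(C_1J)^m/\sigma_m .
$$
\end{lemma}

\begin{proof}
Following a self-avoiding exit path which realizes $\phi(x)$, we get $G_A(x,x)\le(|U|+1)^me^S$ from \eqref{eq:omegabounds}. Hence $\max_xE_{x,\omega}T_A\le m(|U|+1)^me^S$. It suffices to bound the mean of $e^S$ given the types.

The density of a parameter is $e^{-c/\kappa}$ divided by the absolute determinant of the scaled generators. For a reader we use the coordinates $(u_1,u_2,u_3)$. The triangles have area $1/(36J)$, so by \eqref{eq:basic} this determinant is at least $1/(18J)$ for every type. Thus
$$
\E[e^S\mid\text{types}]\le(18J)^m\int e^{-\Delta/\kappa}\,d\lambda ,
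$$
where the integral is over the product of the cones.

Since $\sum_x|\lambda^{o,n}(x)|\le2N$, we may replace $S$ by its integer part in \eqref{eq:rigid} at the price of an additive constant. With $c_*=1/(C_0\kappa)$ we obtain
$$
e^{-\Delta/\kappa}\le C\sum_{(o,n)\text{ admissible}}\ \sum_{k\ge0}e^{-c_*k\sigma_n}\prod_{x\in A}e^{-c_*|\lambda(x)-k\lambda^{o,n}(x)|},
$$
where $C$ denotes an absolute constant. The product has integral at most $C^m$. The sum over $k$ of $e^{-c_*k\sigma_n}$ is at most $C/\sigma_n\le C/\sigma_m$. Admissibility depends only on the types, and there are at most $m(m+1)$ admissible pairs. The lemma follows.
\end{proof}

Let $\mathcal T=3N-8+64J$ be the number of types, and put
$$
\rho_1=\big(4|U|(|U|+1)\big)^{-N},\qquad\rho_2=(p/\mathcal T)^N,\qquad\rho=\rho_1\rho_2 .
$$
Let $A_n$ be the union of the layers $0,\dots,n-1$, and let $\Lambda_n^*$ be the sum of the discounts of the ideal tube in $A_n$.

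\begin{lemma}\label{lem:lower}
For all $n\ge1$ and $S\ge0$,
\begin{equation}\label{eq:tail}
\P\big(G_{A_n}(0,0)\ge\rho_1^n\,e^{(1-2\sigma_n)S}\big)\ge\rho_2^n\,e^{-(1-\Lambda_n^*/\kappa)S}.
\end{equation}
In particular, $E_0T_\LL\ge e^{-2}\rho^n/\sigma_n$ for every $n\ge1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ideal}, the weighted steps of the ideal tube have no slack with respect to $\phi^*$. The computation in Lemma \ref{lem:flow}, applied to $\phi^*$, shows that the ideal cost of $A_n$ is at most $\kappa-\Lambda_n^*$.

Consider the event that each site of $A_n$ has its ideal type, and that each coordinate of its parameter, in the basis of scaled generators, is at least $S$ times the ideal one. The coordinates are standard exponential variables, and the ideal ones add up to the ideal cost divided by $\kappa$. So the probability of this event is at least the right side of \eqref{eq:tail}.

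On this event $t_e(x)\ge St^*_e(x)$ for $x\in A_n$. Since $\phi^*(0)=1$ and $\phi^*\le2\sigma_n$ outside $A_n$, Lemma \ref{lem:ideal} shows that the exponents along any exit path from $0$ add up to at least $(1-2\sigma_n)S$.

Draw one arrow from each site $x$, independently and with law $\omega(x,\cdot)$. For a finite set $B$ let $Z(B)$ be the probability that the arrows form no cycle inside $B$. By the directed matrix-tree theorem \cite{Ch82}, $Z(B)=\det(I-P_B)$, where $P_B$ is the transition matrix restricted to $B$. By Cramer's rule,
$$
G_{A_n}(0,0)=Z(A_n\setminus\{0\})\big/Z(A_n).
$$
The backward steps, together with suitable inward steps in layer $0$, form a spanning tree of $A_n$ directed to $0$ in which all exponents vanish. So the numerator is at least $(|U|+1)^{-Nn}$. If there is no cycle in $A_n$, the arrows from $0$ trace a self-avoiding exit path. So, by \eqref{eq:omegabounds},
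$$
Z(A_n)\le\sum_{k\le Nn}(2|U|)^ke^{-(1-2\sigma_n)S}\le(4|U|)^{Nn}e^{-(1-2\sigma_n)S}.
$$
This proves \eqref{eq:tail}.

For $0\le S\le1/\sigma_n$ we deduce that $\P(G_{A_n}(0,0)\ge\rho_1^ne^{S-2})\ge\rho_2^ne^{-S}$. Integrating the tail,
\[
E_0T_\LL\ge\E\,G_{A_n}(0,0)\ge\int_0^{1/\sigma_n}\rho_1^ne^{S-2}\,\rho_2^ne^{-S}\,dS=e^{-2}\rho^n/\sigma_n.\qedhere
\]
\end{proof}

\subsection{Final step of the proof}
In both theorems we take
$$
p=\frac{r}{2C_1J|U|^2}.
$$
This fixes $\rho$. Neither $p$ nor $\rho$ depends on $r'$, and $\rho\le r$. There are at most $|U|^{2m}$ connected sets of size $m$ containing $0$. Hence, if Lemma \ref{lem:upper} applies to all $A$,
\begin{equation}\label{eq:series}
\sum_{A\ni0}p^{|A|}\Theta(A)\le\sum_{m\ge1}\frac{(r/2)^m}{\sigma_m}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
From $M$ we construct a binary machine $M'$ which never stops. In unmarked states, $M'$ simulates $M$ on all inputs in parallel, and it keeps end markers on the part of the tape it has used. Whenever it finds a new input on which $M$ halts, it calls a subroutine whose states are marked. The subroutine counts for at least $2^{L^2}$ steps, where $L$ is the number of cells used before the call, and then the simulation resumes. We apply the construction of Section \ref{sec:construction} to $M'$, with $\theta=0$ and $r'=\rho^4$.

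The moment bound in (a) was checked in Section \ref{sec:construction}. The rest of (a) follows from Lemma \ref{lem:reduction}(i),(iv) and Lemma \ref{lem:upper}.

If $M$ halts on finitely many inputs, then only finitely many $q_k$ are marked. By \eqref{eq:sigma}, $\sigma_m/r^m$ is bounded below. So \eqref{eq:series} converges, and Lemma \ref{lem:reduction}(iii) gives (b).

Suppose that $M$ halts on infinitely many inputs. The run of $M'$ never repeats a configuration, so the time elapsed before a call is at most $JL2^L$, and $L\to\infty$ along the calls. Hence, for infinitely many $n$, at least half of $q_1,\dots,q_{n-1}$ are marked. For such $n$ we have $\sigma_n\le\rho^{2(n-1)}$, and Lemma \ref{lem:lower} gives $E_0T_\LL\ge e^{-2}\rho^{2-n}$. Thus $E_0T_\LL=\infty$, and Lemma \ref{lem:reduction}(ii) gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:box}]
Let $M'$ be a binary machine which simulates $M$ step by step and, if $M$ halts, stays forever in one extra state. This is the only marked state. Apply the construction with $r'=r$ and a rational $\theta>0$ not exceeding $\min\{\eta\varepsilon,1/(C_0J)\}$. Condition $(T)$ and the moment bound hold as before.

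Part (a) follows from Lemmas \ref{lem:upper} and \ref{lem:reduction}(iv). If $M$ never halts, then \eqref{eq:series} holds with $\sigma_m=r^m$, and Lemma \ref{lem:reduction}(iii) gives (b).

If $M$ halts, the nondecreasing sequence $\Lambda_n^*$ is eventually positive, so $2\sigma_n<\Lambda_n^*/\kappa$ for some $n$. Letting $S\to\infty$ in \eqref{eq:tail} and using Markov's inequality, we get $\E\,G_{A_n}(0,0)=\infty$. Hence $E_0T_{B_R}=\infty$ as soon as $B_R\supset A_n$. Also $E_0T_\LL=\infty$, and Lemma \ref{lem:reduction}(ii) completes the proof of (c).
\end{proof}

\section{Sharpness and comparison with earlier conditions}\label{sec:sharp}

We now show that Theorem \ref{thm:main} gives the exact logical complexity of ballisticity for nearest-neighbor walks. We use two results on i.i.d.\ elliptic nearest-neighbor environments; neither is needed for the undecidability statements. The first is that for $d\ge3$ the event $\{X_n\cdot l\to\infty\}$ has probability $0$ or $1$ \cite{OAI26b}. The second is that, when it has probability $1$, $X_n/n$ converges a.s.\ to a deterministic vector (\cite{SZ99,Ze02}; see \cite[Section 2]{FK16}).

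\begin{proof}[Proof of Corollary \ref{cor}]
A $\Sigma_2^0$-complete set is not recursively enumerable, and neither is its complement. Suppose that a computable sufficient condition for ballisticity accepted every ballistic law of Theorem \ref{thm:main}. It would then enumerate the machines which halt on finitely many inputs, which is impossible. The argument for zero speed is the same, with the complement.

Theorem \ref{thm:main} shows that ballisticity is $\Sigma_2^0$-hard. In case (U1), by the two results just quoted, the walk is ballistic if and only if there are $e\in U$ and an integer $K\ge1$ such that, for all $n$,
$$
P_0\big(X_k\cdot e\ge k/K-K\ \text{ for all }k\le n\big)\ge\tfrac12 .
$$
The left side is a polynomial in finitely many mixed moments of $\omega(0,\cdot)$. For a monomial law it can be computed to any precision, so a violation of the inequality is detected in finite time. Hence ballisticity is $\Sigma_2^0$.
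\end{proof}

Finally, we locate the laws of Theorem \ref{thm:main} with respect to the conditions of \cite{RR21}. By part (a), $E_0T_{B_R}<\infty$ for every $R$. On the other hand $\sigma_n\to0$, so \eqref{eq:tail} shows that for every $c>0$ there is an $R$ with $E_0T_{B_R}^{1+c}=\infty$. The tail exponents of the boxes therefore tend to the critical value $1$. At this value the speed depends on how fast they converge, and that rate is governed by the machine. Any computable criterion, such as condition $(X)_1$ of \cite{RR21} in the plane, can only be hoped to cover part of the ballistic regime once the set of steps is as rich as (U1) or (U2).

\end{document}
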